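# A short multiplier proof of the Strichartz estimates for the Dirac equation on spherically symmetric manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the local-in-time weighted Strichartz estimates of Cacciafesta and de Suzzoni for the Dirac equation on spherically symmetric manifolds. It consists of one multiplier identity, the one-dimensional Sobolev inequality and a geometric series. It uses no Euclidean Strichartz or dispersive estimate, no Fourier transform and no Duhamel formula. The massless and massive cases, including the endpoint $L^2_tL^6_x$, are treated at once. The same argument enlarges the range of exponents, removes the curvature hypothesis and lowers the angular loss.

## 1. The result

### Setting

Let $M$ be $\mathbb R^3$, with polar coordinates $x=r\omega$ and metric $dr^2+\varphi(r)^2d\omega^2$. We assume that $\varphi\in C^\infty([0,\infty))$ is positive on $(0,\infty)$ and that

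$$
\varphi^{(2k)}(0)=0\ \ (k\ge0),\qquad \varphi'(0)=1,\qquad \inf_{r\ge1}\varphi>0,\qquad \sup_{r\ge1}|\varphi'/\varphi|<\infty. \tag{A}
$$

These are the assumptions (A1) of [4], without the requirement of bounded scalar curvature. In [4] the last bound is written without the restriction $r\ge1$. Since $\varphi'/\varphi\sim1/r$ at the origin, it can only be meant, and is only used, away from $r=0$.

Let $\alpha_1,\alpha_2,\alpha_3,\beta$ be the Dirac matrices, let $\nabla$ be the spin connection, and let $m\in\mathbb R$. We write spinors as $\mathbb C^4$-valued functions in the Cartesian orthonormal frame. The Dirac Hamiltonian $H=-i\sum_j\alpha_j\nabla_j+m\beta$ has the classical polar form

$$
H=-i\alpha_r\Big(\partial_r+\frac{\varphi'}{\varphi}-\frac S\varphi\Big)+m\beta,\qquad \alpha_r=\alpha\cdot\omega,\qquad S=1-\alpha_r\,\alpha\cdot\nabla_\omega, \tag{1}
$$

where $\nabla_\omega$ is the gradient on $\mathbb S^2$. The operator $S$ satisfies

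$$
S\alpha_r=-\alpha_rS,\qquad S\beta=\beta S,\qquad S^2-S=-\Delta_\omega. \tag{2}
$$

These standard formulas are verified in the appendix.

The flow is defined by the usual existence theorem [7]. On a complete manifold, $H$ is essentially self-adjoint on $C_c^\infty$. For $u_0\in C_c^\infty$, the solution $e^{-itH}u_0$ is smooth, and its support stays in a compact set during bounded time intervals.

The space $H^1(M)$ is the completion of $C_c^\infty$ in the norm $(\|u\|_{L^2}^2+\|\nabla u\|_{L^2}^2)^{1/2}$, and $H^s(M)=[L^2,H^1]_s$ for $0<s<1$.

For $j\in\frac12+\mathbb N$, let $\mathcal H_j\subset L^2(\mathbb S^2;\mathbb C^4)$ be the space of spinors of total angular momentum $j$. Their components are sums of spherical harmonics of degrees $j\pm\frac12$ [12, §4.6]. As in [4], put $\mathcal H_{-1/2}=0$ and $\mathcal P_n=\mathcal H_{n-1/2}\oplus\mathcal H_{n+1/2}$ for $n\ge0$. The flow commutes with rotations, so it preserves the condition "$u(r,\cdot)\in\mathcal P_n$ for almost every $r$".

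**Theorem 1.** *Assume* (A). *Let $m\in\mathbb R$, $T>0$ and $p,q\in[2,\infty]$, and put*

$$
\delta=\frac12-\frac1q,\qquad s=3\delta-\frac1p .
$$

*Suppose that $\delta<s<1$, or that $(p,q)=(\infty,2)$. There is a constant $C=C(\varphi,m,p,q,T)$ such that the following hold for $u_0\in H^s(M)$ and $u=e^{-itH}u_0$.*

*(a) For every such $u_0$,*

$$
\big\|r^{-2\delta}\varphi u\big\|_{L^p((0,T);\,L^q(dr;\,L^2(\mathbb S^2)))}\le C\|u_0\|_{H^s(M)} .
$$

*(b) If $u_0(r,\cdot)\in\mathcal P_n$ for almost every $r$, then*

$$
\Big\|\Big(\frac{\varphi}{r}\Big)^{1-\frac2q}u\Big\|_{L^p((0,T);\,L^q(M))}\le C\,(n+1)^{\frac12-\frac1q}\,\|u_0\|_{H^s(M)} .
$$

The main theorem of Cacciafesta and de Suzzoni [4, Theorem 1.1] is estimate (b), with the larger factor $\langle n\rangle$, in two cases:

1. $\frac1p+\frac1q=\frac12$, $2<p\le\infty$ and $s=\frac2p$;
2. $m\ne0$, $\frac2p+\frac3q=\frac32$, $2\le p\le\infty$ and $s=\frac1p$.

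For $p<\infty$, the first case has $s=2\delta\in(0,1)$ and the second has $s=\frac32\delta\in(0,\frac12]$. In both, $s=3\delta-\frac1p$ and $\delta<s<1$. For $p=\infty$, both reduce to $(p,q,s)=(\infty,2,0)$. So Theorem 1 contains that theorem in full.

### Previous work

The only earlier proof I know is the one in [4], which follows the strategy of Banica and Duyckaerts [1] for the Schrödinger equation. It diagonalizes the angular operator and conjugates each partial wave to a Euclidean Dirac equation with a potential. It then proves $H^s$ bounds for the potential, the conjugation and the perturbed flow. Finally it applies Duhamel's formula and the Euclidean Strichartz estimates, including an endpoint estimate. Interpolation lowers the loss to $\langle n\rangle^{2/p+\varepsilon}$ in case 1 and $\langle n\rangle^{2/p}$ in case 2 [4, §5].

Later results concern other classes of metrics. Ben-Artzi, Cacciafesta, de Suzzoni and Zhang [2] prove global estimates under additional conditions on $\varphi$, with loss $n^{5/p+\varepsilon}$. They square the radial equation and use Kato smoothing together with Euclidean Strichartz estimates. Asymptotically flat manifolds are treated in [5] through known wave and Klein–Gordon Strichartz estimates, and compact manifolds in [6] through a WKB parametrix.

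### What is new

The proof below needs neither the diagonalization nor the comparison with Euclidean space. Its only dynamical input, apart from conservation laws, is that a wave spends time $O(R)$ in the ball of radius $R$. This is Lemma 2, proved by one integration by parts.

The argument also gives more than [4]:

- Part (a) holds for all data, with no angular loss.
- The loss in (b) is $(n+1)^{1/p}$ in case 1 and $(n+1)^{2/(3p)}$ in case 2.
- Neither $m\neq0$ nor a curvature bound is needed.

It also closes a gap. The Euclidean estimate quoted for case 2 in the arXiv version of [4] is false for general data (§3.2). Theorem 1 shows that the conclusion drawn from it is nevertheless true.

The underlying ideas have precedents. Radial multipliers go back to Morawetz [9], and were applied to the squared Dirac equation on warped products in [3]. In Euclidean space, Strichartz estimates were deduced from weighted $L^2$ estimates and Sobolev inequalities by Vilela [13] and by Rodnianski [11, Appendix]. The analogue of (a) for the Euclidean wave equation is in Jiang, Wang and Yu [8].

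## 2. Proof of Theorem 1

The case $(p,q)=(\infty,2)$ is conservation of the $L^2$ norm, so assume $\delta<s<1$. Implicit constants depend only on $\varphi,m,p,q,T$.

We work with $w=\varphi u$ and $f=\varphi u_0$. Multiplication by $\varphi$ is unitary from $L^2(M)$ onto $L^2(dr\,d\omega)$, whose norm and inner product we denote by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. We write $|\cdot|_\omega$ for the norm of $L^2(\mathbb S^2)$. For an interval $J$, we write $L^pL^q(J)$ for $L^p((0,T);L^q(J,dr;L^2(\mathbb S^2)))$.

Then $w=e^{-ith}f$, where

$$
h=\varphi H\varphi^{-1}=-i\alpha_r(\partial_r-S/\varphi)+m\beta .
$$

The space $\mathcal C=\varphi\,C_c^\infty(M)$ is a core for $h$. Put $\Lambda=(1+h^2)^{1/2}$. The pointwise bound $|Hu|\le\sqrt3\,|\nabla u|+|m||u|$ and interpolation give

$$
\|\Lambda^sf\|\lesssim\|u_0\|_{H^s(M)} . \tag{3}
$$

### Step 1. Square the operator

Near the origin, $\varphi=r+O(r^3)$ and $\varphi'=1+O(r^2)$. Together with (A), this shows that

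$$
b:=\frac{\varphi'-1}{\varphi},\qquad \frac b\varphi\qquad\text{and}\qquad \frac{\varphi'}\varphi-\frac1r\qquad\text{are bounded on }(0,\infty). \tag{4}
$$

By (2),

$$
h^2=-\Big(\partial_r+\frac S\varphi\Big)\Big(\partial_r-\frac S\varphi\Big)+m^2=-\partial_r^2-\frac{\Delta_\omega}{\varphi^2}+B,\qquad B=m^2-\frac{b}{\varphi}S. \tag{5}
$$

For $v\in\mathcal C$, let

$$
N(v)^2=\|v\|^2+\|v_r\|^2+\|\varphi^{-1}\nabla_\omega v\|^2 .
$$

By (4) and the definition of $S$, we have $\|Bv\|\lesssim N(v)$. Since $v$ vanishes at $r=0$, (5) gives $\|\Lambda v\|^2=N(v)^2+\langle Bv,v\rangle$. Hence $N(v)^2\le\|\Lambda v\|^2+CN(v)\|v\|$, and so

$$
\|Bv\|\lesssim N(v)\lesssim\|\Lambda v\| . \tag{6}
$$

By density, every $v\in D(h)$ lies in $H^1((0,\infty);L^2(\mathbb S^2))$ and vanishes at $r=0$.

### Step 2. The multiplier

**Lemma 2.** *Let $f\in D(h)$ and $w=e^{-ith}f$. For all $R>0$ and $2\le p\le\infty$,*

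$$
\|(w,w_t,w_r)\|_{L^pL^2(0,R)}\lesssim R^{1/p}\|\Lambda f\| .
$$

*Proof.* By density we may take $f\in\mathcal C$. Since $\|\Lambda w(t)\|$ is constant, (6) gives

$$
\|w_t\|+N(w)+\|Bw\|\lesssim\|\Lambda f\|\qquad\text{for all }t. \tag{7}
$$

This proves the case $p=\infty$. By Hölder's inequality, it remains to treat $p=2$. Put

$$
a(r)=\min(r,R),\qquad E=|w|_\omega^2+|w_t|_\omega^2+|w_r|_\omega^2,\qquad Q(t)=2\operatorname{Re}\langle w_t,aw_r\rangle .
$$

By (5), $w_{tt}=w_{rr}+w+\varphi^{-2}\Delta_\omega w-(B+1)w$. Therefore

$$
\begin{aligned}
Q'&=\int_0^\infty\Big(a\,\partial_rE-\frac a{\varphi^2}\,\partial_r|\nabla_\omega w|_\omega^2\Big)dr-2\operatorname{Re}\langle(B+1)w,aw_r\rangle\\
&=-\int_0^RE\,dr+\int_0^\infty\Big(\frac a{\varphi^2}\Big)'|\nabla_\omega w|_\omega^2\,dr-2\operatorname{Re}\langle(B+1)w,aw_r\rangle .
\end{aligned}
$$

There are no boundary terms, because $a(0)=0$, while $E$ and $\varphi^{-1}\nabla_\omega w$ are bounded and vanish for large $r$.

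Since $a'\le a/r$ and $0\le a\le R$, (4) gives

$$
\Big(\frac a{\varphi^2}\Big)'=\frac1{\varphi^2}\Big(a'-2a\frac{\varphi'}\varphi\Big)\le\frac1{\varphi^2}\Big(a'-\frac{2a}r+Ca\Big)\le\frac{CR}{\varphi^2}.
$$

Using (7), we obtain

$$
\int_0^RE\,dr\le-Q'+CR\|\Lambda f\|^2,\qquad |Q|\le CR\|\Lambda f\|^2 .
$$

Integrating over $(0,T)$ finishes the proof. ∎

### Step 3. Proof of (a)

For $j\ge0$, put $\lambda=2^j$, $f_j=\mathbf 1_{[\lambda,2\lambda)}(\Lambda)f$ and $w_j=e^{-ith}f_j$. We claim that

$$
\|\partial_rw_j\|_{L^pL^2(0,R)}\lesssim R^{1/p}\lambda\|f_j\|,\qquad \|w_j\|_{L^pL^2(0,R)}\lesssim R^{1/p}\min(1,\lambda R)\|f_j\| . \tag{8}
$$

The first bound is Lemma 2. It implies the second with the factor $\lambda R$, because $\|v\|_{L^2(0,R)}\le R\|v'\|_{L^2(0,R)}$ when $v(0)=0$. For the factor $1$, apply Lemma 2 to $z=(h+i)^{-1}w_j$. This solution satisfies $w_j=i(z_t+z)$ and $\|\Lambda z(0)\|=\|f_j\|$. So (8) holds.

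If $v(0)=0$, the fundamental theorem of calculus gives $\sup_{(0,R)}|v|_\omega^2\le2\|v\|_{L^2(0,R)}\|v'\|_{L^2(0,R)}$. By Hölder's inequality,

$$
\|v\|_{L^q(0,R)}\le2^\delta\,\|v\|_{L^2(0,R)}^{1-\delta}\,\|v'\|_{L^2(0,R)}^{\delta}.
$$

Apply this to $w_j(t)$, and use Hölder's inequality in $t$ and (8). Since $\frac1p-2\delta=\delta-s$,

$$
\begin{aligned}
\|r^{-2\delta}w_j\|_{L^pL^q(R/2,R)}&\lesssim R^{\delta-s}\lambda^\delta\min(1,\lambda R)^{1-\delta}\|f_j\|\\
&=\min\big((\lambda R)^{\delta-s},(\lambda R)^{1-s}\big)\,\lambda^s\|f_j\| .
\end{aligned}
$$

For $R=2^{-k}$ with $k\in\mathbb Z$, the last minimum is at most $2^{-\varepsilon|j-k|}$, where $\varepsilon=\min(s-\delta,1-s)>0$.

Since $p,q\ge2$, the triangle inequality in $L^{p/2}_tL^{q/2}_r$ applies to $r^{-4\delta}|w|_\omega^2$. Combining it with $w=\sum_jw_j$ and Young's inequality $\ell^1*\ell^2\subset\ell^2$, we get

$$
\begin{aligned}
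\|r^{-2\delta}w\|_{L^pL^q(0,\infty)}^2&\le\sum_{k\in\mathbb Z}\|r^{-2\delta}w\|^2_{L^pL^q(2^{-k-1},2^{-k})}\\
&\lesssim\sum_{k\in\mathbb Z}\Big(\sum_{j\ge0}2^{-\varepsilon|j-k|}\,2^{js}\|f_j\|\Big)^2\lesssim\sum_{j\ge0}2^{2js}\|f_j\|^2\le\|\Lambda^sf\|^2 .
\end{aligned}
$$

With (3), this proves (a).

### Step 4. Proof of (b)

The components of any $Y\in\mathcal P_n$ involve only spherical harmonics of degrees $\ell$ with $|\ell-n|\le1$. An orthonormal basis of the harmonics of degree $\ell$ satisfies $\sum_\mu|Y_{\ell\mu}|^2=(2\ell+1)/4\pi$. The Cauchy–Schwarz inequality therefore gives $\|Y\|_{L^\infty}^2\le(n+1)|Y|_\omega^2$, and Hölder's inequality gives

$$
\|Y\|_{L^q(\mathbb S^2)}\le(n+1)^\delta|Y|_\omega . \tag{9}
$$

The volume element of $M$ is $\varphi^2dr\,d\omega$, so

$$
\big\|(\varphi/r)^{1-2/q}u(t)\big\|_{L^q(M)}=\|r^{-2\delta}w(t)\|_{L^q(dr\,d\omega)} .
$$

Apply (9) to $w(t,r,\cdot)\in\mathcal P_n$, and then use (a). This completes the proof of Theorem 1. ∎

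## 3. Two complements

Nothing in this section is needed for Theorem 1.

### 3.1. The optimal power of $n$

Put $\sigma=\max(\frac\delta2,\,2\delta-\frac12)$. Sogge [10] proved that spherical harmonics of degree $\ell$ on $\mathbb S^2$ satisfy $\|Y\|_{L^q}\lesssim(\ell+1)^\sigma\|Y\|_{L^2}$. In each degree this bound is attained, up to a constant independent of $\ell$.

**Proposition 3.** *Theorem 1(b) holds with the factor $(n+1)^\sigma$. On hyperbolic space, where $\varphi=\sinh r$, no smaller exponent is possible.*

For example, the optimal power for $L^2_tL^6_x$ under (A) is $n^{1/6}$.

*Proof.* For the first claim, use Sogge's bound in place of (9).

For the second, let $A_n$ be the best constant in (b), including the dependence on $n\ge2$. Take a harmonic $Y$ of degree $n$ with $\|Y\|_{L^2}=1$ and $\|Y\|_{L^q}\gtrsim n^\sigma$. Fix a unit vector $\zeta\in\mathbb C^4$ and a nonzero $\chi\in C_c^\infty(1,2)$, and put

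$$
f=\chi(r-\log n)\,Y(\omega)\,\zeta,\qquad u_0=f/\varphi .
$$

Both $f$ and $hf$ take values in $\mathcal P_n$, on which $S$ and $\nabla_\omega$ have norm $O(n)$. On their supports, $\varphi\gtrsim n$ and $\varphi'/\varphi\lesssim1$. Hence $N(f)+N(hf)\lesssim1$. By formula (10) below, it follows that $\|u_0\|_{H^1}+\|Hu_0\|_{H^1}\lesssim1$.

Let $G=(\varphi/r)^{2\delta}u$. The Sobolev inequality in $t$, followed by (b) for the two solutions $u$ and $u_t$, gives

$$
n^\sigma(\log n)^{-2\delta}\lesssim\|G(0)\|_{L^q(M)}\lesssim\|G\|_{L^p_tL^q(M)}+\|G_t\|_{L^p_tL^q(M)}\lesssim A_n .\qquad∎
$$

### 3.2. The Euclidean estimate used in case 2

Section 2.1 of the arXiv version of [4] quotes the estimate

$$
\|e^{-itH}u_0\|_{L^p_tL^q(\mathbb R^3)}\lesssim\|u_0\|_{H^{1/p}},\qquad m\ne0,\quad \tfrac2p+\tfrac3q=\tfrac32,
$$

for arbitrary data. The standard Knapp example shows that this fails for $p<\infty$, even locally in time. I have not compared the journal version.

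For large $\lambda$, let $\Omega=\{\lambda\le\xi_1\le2\lambda,\ |\xi'|\le\lambda^{1/2}\}$, where $\xi'=(\xi_2,\xi_3)$. Let $P_+(\xi)$ be the positive spectral projection of $\alpha\cdot\xi+m\beta$, and let $\zeta$ be a unit vector with $\alpha_1\zeta=\zeta$. Take $\widehat{u_0}=\mathbf 1_\Omega P_+\zeta$.

On $\Omega$ we have $P_+\zeta=\zeta+O(\lambda^{-1/2})$ and $\sqrt{|\xi|^2+m^2}=\xi_1+O(1)$. So, for a small constant $c>0$, we have $|u|\gtrsim|\Omega|\sim\lambda^2$ on the set

$$
0<t<c,\qquad |x_1-t|<c\lambda^{-1},\qquad |x'|<c\lambda^{-1/2}.
$$

Thus $\|u\|_{L^p_tL^q_x}\gtrsim\lambda^{2-2/q}$, whereas $\|u_0\|_{H^s}\sim\lambda^{1+s}$. An estimate for all data therefore requires $s\ge1-\frac2q=\frac4{3p}>\frac1p$. Case 2 depends on the angular restriction, which enters our proof through (9).

## Appendix. Verification of (1) and (2)

Write $\nabla_\omega=(X_1,X_2,X_3)$, so that

$$
\omega\cdot\nabla_\omega=0,\qquad X_i\omega_j=\delta_{ij}-\omega_i\omega_j,\qquad [X_i,X_j]=\omega_iX_j-\omega_jX_i .
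$$

The Cartesian frame is $e_j=\omega_j\partial_r+\varphi^{-1}X_j$. It is orthonormal, and it is smooth at the origin by (A). With $b=(\varphi'-1)/\varphi$, its brackets are $[e_i,e_j]=b(\omega_je_i-\omega_ie_j)$. The connection

$$
\nabla_{e_i}e_j=b(\omega_je_i-\delta_{ij}\partial_r)
$$

is metric and torsion-free, so it is the Levi-Civita connection. Since $[\frac14[\alpha_i,\alpha_r],\alpha_j]=\omega_j\alpha_i-\delta_{ij}\alpha_r$, its lift to spinors is

$$
\nabla_i=e_i+\tfrac b4[\alpha_i,\alpha_r]. \tag{10}
$$

Put $A=\alpha\cdot\nabla_\omega$. From $\sum_i\alpha_i[\alpha_i,\alpha_r]=4\alpha_r$ we get $\sum_i\alpha_i\nabla_i=\alpha_r(\partial_r+b)+\varphi^{-1}A$, which is (1).

Next,

$$
A\alpha_r+\alpha_rA=\sum_{i,j}\alpha_i\alpha_j(\delta_{ij}-\omega_i\omega_j)=2 .
$$

Hence $S=1-\alpha_rA$ anticommutes with $\alpha_r$. It commutes with $\beta$ because it is even in the matrices $\alpha_j$.

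Finally, take $\varphi=r$ and $m=0$, so that $H^2=-\Delta_{\mathbb R^3}$. Squaring (1) and using $S\alpha_r=-\alpha_rS$ gives

$$
-\partial_r^2+\frac{S^2-S}{r^2}=r(-\Delta_{\mathbb R^3})r^{-1}=-\partial_r^2-\frac{\Delta_\omega}{r^2}.
$$

Since $S$ does not depend on $\varphi$, this proves the last identity in (2).

## References

1. V. Banica, T. Duyckaerts, *Weighted Strichartz estimates for radial Schrödinger equation on noncompact manifolds*, arXiv:0707.3370.
2. J. Ben-Artzi, F. Cacciafesta, A.-S. de Suzzoni, J. Zhang, *Global Strichartz estimates for the Dirac equation on symmetric spaces*, Forum Math. Sigma 10 (2022), e25; arXiv:2101.09218.
3. F. Cacciafesta, A.-S. de Suzzoni, *Weak dispersion for the Dirac equation on asymptotically flat and warped products spaces*, arXiv:1602.04653.
4. F. Cacciafesta, A.-S. de Suzzoni, *Strichartz estimates for the Dirac equation on spherically symmetric spaces*, arXiv:1902.07572. Published in Int. Math. Res. Not. as *Local in time Strichartz estimates for the Dirac equation on spherically symmetric spaces*. All references here are to the arXiv version.
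5. F. Cacciafesta, A.-S. de Suzzoni, L. Meng, *Strichartz estimates for the Dirac equation on asymptotically flat manifolds*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 25 (2024), 1799–1812.
6. F. Cacciafesta, E. Danesi, L. Meng, *Strichartz estimates for the half wave/Klein–Gordon and Dirac equations on compact manifolds without boundary*, arXiv:2303.05841.
7. P. R. Chernoff, *Essential self-adjointness of powers of generators of hyperbolic equations*, J. Funct. Anal. 12 (1973), 401–414.
8. J.-C. Jiang, C. Wang, X. Yu, *Generalized and weighted Strichartz estimates*, arXiv:1008.5397.
9. C. S. Morawetz, *Time decay for the nonlinear Klein–Gordon equation*, Proc. Roy. Soc. London Ser. A 306 (1968), 291–296.
10. C. D. Sogge, *Oscillatory integrals and spherical harmonics*, Duke Math. J. 53 (1986), 43–65.
11. J. Sterbenz, *Angular regularity and Strichartz estimates for the wave equation*, with an appendix by I. Rodnianski, Int. Math. Res. Not. 2005, no. 4, 187–231; arXiv:math/0402192.
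12. B. Thaller, *The Dirac Equation*, Springer, 1992.
13. M. C. Vilela, *Regularity of solutions to the free Schrödinger equation with radial initial data*, Illinois J. Math. 45 (2001), 361–370.
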